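# The complexity of robust Positivity: polynomial time up to order five, coNP-hard from order six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann proved that the Positivity and Skolem Problems for linear recurrences with real data can be decided on all robust instances. His theorem gives no time bound. We show that both problems can be decided with an NP oracle in time polynomial in the order, the size of the data and the logarithm of the condition number. For Positivity we determine exactly when the oracle can be removed: it can at orders at most five, and at any order at least six it can if and only if P = NP. For the Skolem Problem on rational boxes, removing the oracle is equivalent to P = NP from order three on. Our reduction also shows that the classical Positivity Problem for simple integer recurrences is coNP-hard at order six. This answers a question of Ouaknine and Worrell.

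## 1. Introduction

An *instance* of order $n$ is a vector $x=(c_1,\dots,c_n,u_0,\dots,u_{n-1})\in\mathbb R^{2n}$. It defines a sequence by $u_k=c_1u_{k-1}+\dots+c_nu_{k-n}$. Its *roots* are those of $\chi(z)=z^n-c_1z^{n-1}-\dots-c_n$, counted with multiplicity. The Positivity and Skolem Problems are the membership problems for
$$\mathrm{Pos}=\{x: u_k\ge0\text{ for all }k\},\qquad \mathrm{Zero}=\{x:u_k=0\text{ for some }k\}.$$

An algorithm is given $n$ and may request rational approximations of $x$ to any accuracy. It *maximally partially decides* a set $A$ if it never answers incorrectly and halts on all *robust* instances, meaning those outside $\partial A$. No correct algorithm can halt on $\partial A$. Using the maximum norm, put
$$s=n+\lceil\log_2(2+\|x\|)\rceil,\qquad \delta=\min\{1,\operatorname{dist}(x,\partial A)\}.$$
Following [N23], the algorithm runs in *polynomial time* if it halts within $\operatorname{poly}(s+\log(1/\delta))$ steps.

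There is also a finite-accuracy formulation [N21, Proposition 2.2], in which the input is a closed rational box $X$. The set Zero is a countable union of proper algebraic subsets, so it has empty interior. The *Skolem Problem on boxes* therefore asks for an algorithm that halts exactly when $\delta=\min\{1,\operatorname{dist}(X,\mathrm{Zero})\}$ is positive. Here polynomial time means polynomial in the bit length of $X$ and in $\log(1/\delta)$.

### Previous results

Neumann [N21] proved that Positivity, Ultimate Positivity and the Skolem Problem are maximally partially decidable. In [N23] he improved this to polynomial time for Ultimate Positivity. (That paper treats continuous time and notes that its results carry over to sequences.) Neumann and Tembo [NT26] extended the computability approach to loop termination. Akshay, Bazille, Genest and Vahanwala [ABGV] obtained PSPACE upper bounds and Diophantine hardness in a different model, where only the initial values are perturbed. I know of no previous complexity bound, upper or lower, for Positivity or the Skolem Problem in Neumann's model.

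For exact integer inputs, Ouaknine and Worrell placed Positivity in the counting hierarchy at orders at most 5 [OW14a]. They did the same for *simple* recurrences, those without repeated roots, at orders at most 9 [OW14b]. The known coNP-hardness proofs need unbounded order. They observe in [OW14b] that "no lower bounds are known when the order is fixed or bounded", and pose finding one as an open problem. By contrast, Bacik, Ouaknine and Worrell [BOW25] showed that detecting a zero at an index below a bound given in binary is in coRP at every fixed order.

### New results

**Theorem 1.**

(a) Uniformly in the order, Positivity and the Skolem Problem are maximally partially decidable in polynomial time with an NP oracle. The same holds for the Skolem Problem on boxes.

(b) At orders $n\le5$, Positivity is maximally partially decidable in polynomial time.

(c) For each fixed $n\ge6$, Positivity at order $n$ is maximally partially decidable in polynomial time if and only if P = NP.

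(d) For each fixed $n\ge3$, the Skolem Problem on boxes at order $n$ is solvable in polynomial time if and only if P = NP.

**Theorem 2.** The classical Positivity Problem is coNP-hard, under polynomial-time many-one reductions, for simple integer recurrences of order 6 with a unique root of maximal modulus.

The threshold has a geometric explanation. The translates of $(y-x^2)^2$ span a space of dimension six. A sum of six exponentials can imitate this function, and so be negative only in a thin strip along a parabola. Finding a lattice point in such a strip is NP-hard. We show that a sum of five exponentials cannot produce a thin curved strip.

I do not prove a lower bound for the pointwise Skolem Problem.

*A correction.* Proposition 7.2 of [N21] lists certain instances with two dominant roots $\pm\rho$ as robust for the Skolem Problem, for example $2+(-1)^k$. They are not robust: $2+(-2^{1/m})^k$ vanishes at $k=m$ for every odd $m$. That case should be deleted (see Lemma 5). We do not use the proposition.

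## 2. Preliminaries

We use the following standard results.

* **Roots.** The roots of a monic real polynomial can be approximated in polynomial time by a conjugation-closed list of Gaussian rationals [Ko]. Changing the coefficients by $\varepsilon\le1$ moves the roots, suitably matched, by at most $2^{\operatorname{poly}(s)}\varepsilon^{1/n}$ (Ostrowski).
* **Real algebra.** With a fixed number of variables, quantifier elimination and cylindrical algebraic decomposition take time polynomial in the number, degrees and bit lengths of the polynomials [BPR].
* **Flatness** [Len]. In fixed dimension, given a rational polytope, one can find in polynomial time either an integer point in it or a nonzero integer linear form that varies by $O(1)$ on it. In the second case, the integer points of any bounded dilate of the polytope lie on $O(1)$ computable hyperplanes.
* **Pringsheim's theorem.** If a nonnegative recurrence sequence is not eventually zero, then its minimal polynomial has a positive root of maximal modulus.
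* **Quadratic congruences** [MA]. The following problem QC is NP-complete: given integers $0\le a<b$ and $m\ge1$, is there an integer $p$ with $0\le p\le m$ and $p^2\equiv a\pmod b$?

We write $O^*(t)$ for a quantity bounded by $2^{\operatorname{poly}(s)}t$. An integer $K$ is *large* if $K\ge2^{q_0(s)}$, where $q_0$ is a sufficiently large fixed polynomial. In particular, we may assume that every factor $O^*(1)$ below is at most $K^{1/10}$. For large $K$ and $K^{-2/3}\le\theta\le1$,
$$\sum_{k\ge K}(2k+1)^n(1-\theta)^{k-n}\le K^{-n-2},\tag{1}$$
since the sum is at most $(nK)^{O(n)}\exp(-K^{1/3}/4)$.

A sequence *has roots* $\lambda_1,\dots,\lambda_m$ if it is annihilated by $\prod_j(E-\lambda_j)$, where $E$ is the shift. We do not require this recurrence to be minimal.

**Lemma 3.** Let $v$ have $m\le n$ roots, of modulus at most $\tau\le1$, and let its first $m$ terms be bounded by $U$. Then
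$$|v_k|\le(2k+1)^n\tau^{\max(k-n,0)}U.$$
If the roots and the first $m$ terms each change by at most $\varepsilon$, with the roots staying in the closed unit disc, then $v_k$ changes by at most $(2k+1)^n(kU+1)\varepsilon$.

*Proof.* Newton interpolation of $z^k$ at the roots gives
$$v_k=\sum_{j<m}h_{k-j}(\lambda_1,\dots,\lambda_{j+1})\,\Big(\prod_{i\le j}(E-\lambda_i)v\Big)_0 .$$
Here $h_{k-j}$ is the complete homogeneous symmetric polynomial, which has $\binom kj$ monomials. So $v_k$ is a sum of at most $\sum_{j<m}\binom kj2^j\le(2k+1)^n$ terms. Up to sign, each term is an initial value times a monomial in the roots of degree between $k-n$ and $k$. Both claims follow. ∎

Call $x$ *$\gamma$-dominant* if it has a simple real root $\lambda$ with $|\lambda|\ge\gamma$ and all other roots have modulus at most $|\lambda|-\gamma$. Its *normalised sequence* is then $v_k=u_k/\lambda^k$.

**Lemma 4.** There is an absolute constant $C$ with the following property. Let $K$ be large, let $x$ be $2K^{-1/2}$-dominant, and let $\|x'-x\|\le K^{-Cn^2}$. Then $x'$ is $K^{-1/2}$-dominant, the two dominant roots have the same sign, and the normalised sequences satisfy
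$$|v'_k-v_{\min(k,K)}|\le2/K\quad\text{for all }k.$$

*Proof.* The roots move by at most $K^{1-Cn}$, which gives the first two assertions. The initial values of $v$ and $v'$ are bounded by $K^n$. Their roots and initial values differ by at most $K^{O(n)-Cn}$. For sufficiently large $C$, Lemma 3 gives $|v'_k-v_k|\le1/K$ for $k\le K$.

The difference sequence $v'_{k+1}-v'_k$ has roots of modulus at most $1-K^{-2/3}$. By Lemma 3 and (1), $\sum_{k\ge K}|v'_{k+1}-v'_k|\le1/K$. ∎

**Lemma 5.** Suppose $\operatorname{dist}(x,\mathrm{Zero})\ge\delta$, where $0<\delta\le1$. Then $x$ is $\gamma$-dominant and $|v_k|\ge\gamma$ for all $k$, with $\gamma=\delta2^{-\operatorname{poly}(s)}$. Moreover, the interior of Pos is disjoint from Zero.

*Proof.* We first show that an instance with at least two roots of maximal modulus lies in the closure of Zero. If that modulus is $0$, then $u_n=0$. Otherwise, perturb the roots slightly as follows: push a conjugate pair outwards, or push a pair of opposite real roots outwards, or split a repeated real root vertically. Then perturb the initial values. This gives
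$$u_k=a\lambda^k+b\mu^k+o(\rho^k),\qquad ab\ne0,\quad |\lambda|=|\mu|=\rho,$$
where either $\mu=\bar\lambda\notin\mathbb R$ or $\{\lambda,\mu\}=\{\pm\rho\}$. Keep $a$, $b$ and the remainder fixed.

In the first case, take $k$ large and rotate $\lambda$ and $\mu$ in opposite directions through the angles in $[0,2\pi/k]$. In the second case, fix a small $\eta>0$ and take $k$ large such that $a\lambda^k$ and $b\mu^k$ have opposite signs. Then multiply $\mu$ by the factors in $[1-\eta,1+\eta]$. In both cases $u_k$ takes both signs along an arbitrarily short path of instances, so it vanishes somewhere on that path.

Thus $x$ has a unique root $\lambda$ of maximal modulus, which must be real. There are three ways the conclusion could fail.

* If $|\lambda|<\gamma$, move all roots to $0$.
* If another root has modulus greater than $|\lambda|-\gamma$, move it and its conjugate radially to modulus $|\lambda|$.
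* If $|v_k|<\gamma$, replace each $u_j$ by $u_j-v_k\lambda^j$.

Each operation moves $x$ by $O^*(\gamma)$ into the closure of Zero. This is impossible for the stated $\gamma$.

Finally, suppose $u_k=0$ at an interior point of Pos. As a linear form in the initial values, $u_k$ is nonnegative near one of its zeros, so it vanishes identically. Hence $\chi$ divides $z^k$ and $c=0$. But then a small perturbation with $c_1<0$ and $u_{n-1}>0$ has $u_n<0$, a contradiction. ∎

## 3. Reduction to a finite problem: proof of Theorem 1(a)

We reduce Positivity to the following discrete problem.

> **MIN.** The input is a conjugation-closed list of Gaussian rationals in the closed unit disc that contains $1$, rational initial values for a sequence $v$ with these roots, and an integer $K$ in binary. Compute $\min_{0\le k\le K}v_k$ to within $1/K$.

Given $k\le K$, we can approximate $v_k$ in polynomial time by repeated squaring of the companion matrix with rounding. Indeed, Lemma 3 bounds all the matrix powers by $2^{\operatorname{poly}}$, and there are only $O(\log K)$ multiplications. Hence binary search solves MIN in polynomial time with an NP oracle.

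Our algorithms run the following two tests for $K=4^q$, with $q=q_0(s),q_0(s)+1,\dots$.

### Test A: certifying $x\in\mathrm{Pos}$ or $x\notin\mathrm{Zero}$

Take a rational instance $y$ within $K^{-Cn^2}$ of $x$. Using approximate roots, try to certify that $y$ is $2K^{-1/2}$-dominant. Use enough precision to succeed whenever $y$ is $3K^{-1/2}$-dominant. On success, let $v$ be the normalised sequence of $y$.

* For the Skolem Problem, report $x\notin\mathrm{Zero}$ if, for every $k\le K$, the computed $2/K$-approximation of $|v_k|$ exceeds $4/K$. This is a coNP predicate of $(y,K)$.
* For Positivity, approximate $\min_{k\le K}v_k$ to within $2/K$, by rounding the data (Lemma 3) and calling MIN. Report $x\in\mathrm{Pos}$ if the result exceeds $4/K$ and the dominant root is positive.

Both reports are correct by Lemma 4.

Conversely, suppose the open $\delta$-ball about $x$ misses Zero, or lies in Pos. By Lemma 5 applied to $y$, the corresponding report is made once $K\ge2^{\operatorname{poly}(s)}\delta^{-2}$. In the Positivity case the dominant root is positive, because the terms of $y$ are positive and $v_k$ has a nonzero limit.

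### Test B: certifying $x\notin\mathrm{Pos}$

It is not enough to search for a negative term, because a large non-positive root may have an arbitrarily small coefficient. We remove such roots by comparing with a shorter recurrence, as in [N23].

Put $\varepsilon=K^{-C'n}$ for a sufficiently large constant $C'$. Compute a conjugation-closed list $\mu_1,\dots,\mu_n$ of $\varepsilon$-approximations to the roots $\lambda_j$. Compute rational $\varepsilon$-approximations $\tilde u_0,\dots,\tilde u_{n-1}$ to the initial values. Let
$$r=\max\big(\{0\}\cup\{\operatorname{Re}\mu_j:|\operatorname{Im}\mu_j|\le\varepsilon\}\big),\qquad J=\{j:|\mu_j|\le r+2\varepsilon\}.$$
Define a number $R$ and a list $(\nu_j)_{j\in J}$ as follows.

* If $r<1/K$, put $R=1$ and all $\nu_j=0$.
* If $r\ge1/K$, put $R=r+3\varepsilon$. In the list $(\mu_j)_{j\in J}$, replace by $R$ one entry attaining the maximum that defines $r$. If that entry is non-real, also replace its conjugate by $R$. The result is $(\nu_j)$. Note that $|\nu_j|,|\lambda_j|\le R$ and $|\nu_j-\lambda_j|\le5\varepsilon$ for $j\in J$.

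Let $w$ be the sequence with roots $(\nu_j)_{j\in J}$ and $w_k=\tilde u_k$ for $k<|J|$. Put $v_k=w_k/R^k$. Report $x\notin\mathrm{Pos}$ if

1. $|w_k-\tilde u_k|>K^{-1/2}$ for some $k<n$, or
2. the computed $1/K$-approximation of $\min_{k\le K}v_k$ is less than $-2/K$.

The minimum is trivial to compute if $r<1/K$. Otherwise it is an instance of MIN.

**Lemma 6.** If $x\in\mathrm{Pos}$, then Test B makes no report. If Test B makes no report, then $\operatorname{dist}(x,\mathrm{Pos})=O^*(K^{-1/2})$.

*Proof.* Let $x\in\mathrm{Pos}$. Every positive root of $\chi$ is at most $r+\varepsilon$. By Pringsheim's theorem, all roots of the minimal polynomial of $u$ have modulus at most $r+\varepsilon$. So $u$ has roots $(\lambda_j)_{j\in J}$.

If $r<1/K$, these roots have modulus at most $2/K$. Hence $u_k=O^*(1/K)$ for $|J|\le k<n$, while $w_k=0$ for $k\ge|J|$. If $r\ge1/K$, Lemma 3 and the choice of $\varepsilon$ give $|u_k/R^k-v_k|\le1/K$ for $k\le K$. In both cases neither condition holds.

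Now suppose that no report is made. Then $v_k\ge-3/K$ for $k\le K$, and $|w_k-u_k|\le2\eta$ for $k<n$, where $\eta=K^{-1/2}$. It suffices to find a nonnegative sequence whose roots are within $O^*(\eta)$ of $(\lambda_j)_{j\in J}$ and whose first $n$ terms are within $O^*(\eta)$ of those of $w$. Adjoining the roots $\mu_j$ for $j\notin J$ then gives the required instance of order $n$.

If $r<1/K$, replace the negative terms of $w$ by $0$. Otherwise form the Abel means
$$v'_k=(1-\eta)^kv_k+\eta\sum_{j<k}(1-\eta)^jv_j .$$
Each $v'_k$ is a convex combination of $v_0,\dots,v_k$ in which $v_j$ has weight at most $(1-\eta)^j$. By Lemma 3 and (1), for *every* $k$,
$$v'_k\ge-\frac3K-\sum_{j>K}(1-\eta)^j|v_j|\ge-\frac4K .$$
Moreover,
$$v'_{k+1}-v'_k=(1-\eta)^{k+1}(v_{k+1}-v_k).$$
So the nonnegative sequence $R^k(v'_k+4/K)$ has one root $R$, and its other roots are the remaining $\nu_j$ multiplied by $1-\eta$. For $k<n$ its $k$th term differs from $w_k$ by
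$$\big((1-\eta)^k-1\big)w_k+\eta\sum_{j<k}(1-\eta)^jR^{k-j}w_j+4R^k/K=O^*(\eta).\qquad∎$$

For Positivity we run both tests, and for the Skolem Problem we run Test A. Both algorithms are correct, and they halt once $K\ge2^{\operatorname{poly}(s)}\delta^{-2}$.

For a box $X$, ask whether Test A succeeds at every point $y$ of a rational grid in $X$ of mesh $K^{-Cn^2}$. This is still a coNP question, and the same analysis applies. This proves Theorem 1(a). ∎

## 4. Order five: proof of Theorem 1(b)

At order $n$, the tests call MIN with at most $n$ roots. So it suffices to prove the following.

**Proposition 7.** MIN with at most five roots is solvable in polynomial time.

In this section "poly" refers to the input length of MIN, and $x,y$ denote coordinates. Splitting a planar sublevel set into pieces suited to integer programming is a strategy used for cubic polynomials in [DHWZ]. The next lemma makes it work for five exponentials.

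### 4.1 Five exponentials have no curved valley

Let $Q=[0,1]\times[-1,1]$. Let $\mathcal G$ be the set of real-valued functions
$$G(X,Y)=\sum_{j=1}^5C_je^{\mu_jX+\nu_jY}$$
with complex parameters, $|\mu_j|,|\nu_j|\le100$, and $\max_Q|G|=1$.

**Lemma 8.** The derivatives $G_{YY}$, for $G\in\mathcal G$, are uniformly bounded on $Q$. There is also a constant $c_0>0$ with the following property. If $G\in\mathcal G$ and $\gamma\in C^2[0,1]$ satisfies $\gamma(0)=\gamma(1)=0$ and $1\le|\gamma''|\le2$, then $|G|+|G_Y|\ge c_0$ somewhere on the graph of $\gamma$.

*Proof.* The function $G$ is annihilated by $\prod_j(\partial_X-\mu_j)$ and by $\prod_j(\partial_Y-\nu_j)$. Hence
$$G=\sum_{a,b=0}^4g_{ab}\,E_a(X;\mu)E_b(Y;\nu),$$
where $E_a$ solves the corresponding differential equation with $E_a^{(i)}(0)=\delta_{ai}$ for $0\le i\le4$. Each $E_a$ is entire in all its arguments. For every $(\mu,\nu)$ the 25 products are linearly independent on $Q$. By compactness, the $g_{ab}$ are uniformly bounded.

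This proves the first assertion. It also shows that every sequence in $\mathcal G$ has a subsequence converging to a nonzero real-analytic function, locally uniformly with all derivatives.

Say that a function has *rank at most five* if its translates span a space of dimension at most five. Equivalently, all $6\times6$ determinants $\det\big(G(p_a+q_b)\big)$ vanish. Every member of $\mathcal G$ has this property. It is preserved by scalar multiples, affine substitutions and pointwise limits.

Suppose no $c_0$ exists. Pass to a limit, using Arzelà–Ascoli for the curves. We obtain a nonzero analytic $G$ of rank at most five, and a $C^1$ function $\gamma$ with strictly monotone derivative, such that $G=G_Y=0$ on the graph of $\gamma$.

Let $m$ be least such that $\partial_Y^mG$ does not vanish identically on the graph. It exists because $G$ is analytic and nonzero, and $m\ge2$. Near a point of the graph where $\partial_Y^mG\ne0$, the implicit function theorem applied to $\partial_Y^{m-1}G$ shows that $\gamma$ is analytic. We can choose such a point with $\gamma''\ne0$. Near it, $G=U\cdot(Y-\gamma(X))^m$ with $U$ analytic and nonvanishing.

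After an affine change of coordinates, the point is the origin and $\gamma(X)=X^2+O(X^3)$. Then
$$\lim_{t\to0}\frac{G(tX,t^2Y)}{U(0,0)\,t^{2m}}=(Y-X^2)^m ,$$
so $(Y-X^2)^m$ has rank at most five. The span of its translates is finite-dimensional and hence closed under differentiation. It therefore contains
$$(Y-X^2)^2,\quad X(Y-X^2),\quad Y-X^2,\quad Y-3X^2,\quad X,\quad 1 .$$
These six functions are linearly independent, a contradiction. ∎

### 4.2 Reduction to the plane

By Lemma 3, we may perturb the roots by $2^{-\operatorname{poly}}$, keeping one root equal to $1$, so that their squares are distinct and nonzero. Treat the even and odd subsequences separately. Their roots are simple, and their real roots are positive.

Write each subsequence in closed form and round its parameters. It remains to approximate the minimum of
$$f(t,y)=a_0+\sum_{i=1}^{d'}a_ie^{-\alpha_it}-\sum_{j=1}^{d}b_je^{-\beta_jt}\cos2\pi y_j,\qquad d'+2d\le4,$$
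over the points in a box $[0,K']\times[-\frac12,\frac12]^d$ of the affine lattice
$$\{(k,\ k\theta_1+\phi_1-m_1,\dots,k\theta_d+\phi_d-m_d):k,m_j\in\mathbb Z\}.$$
All parameters are rationals of polynomial length, and $\alpha_i,\beta_j,b_j\ge0$.

By binary search on $a_0$, it suffices to solve the following *gap problem*, for a given $\varepsilon=2^{-\operatorname{poly}}$:

> Certify either that some lattice point has $f<\varepsilon$, or that all lattice points have $f>-\varepsilon$.

Constant factors in front of $\varepsilon$ do not matter.

A term with decay rate $\alpha>0$ is smaller than $\varepsilon$ for $t\ge T/\alpha$, where $T=\operatorname{poly}$. For each such rate, cut the $t$-range at $1/\alpha,2/\alpha,\dots,T/\alpha$, and delete the term beyond its last cut. This gives polynomially many boxes. On each of them:

$(*)$ $f$ is a sum of at most five terms $C_je^{L_j}$, where each $L_j$ is a complex affine function whose values on the domain differ by at most $8$.

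If $d\le1$, the problem already has dimension at most two. Let $d=2$. Consider all pairs $Y=(Y_1,Y_2)$ with $Y_j\in\{2^{-1},\dots,2^{-T'}\}$, where $T'=\operatorname{poly}$ is sufficiently large. By Taylor approximation and real root isolation, compute polynomially many rational closed intervals $I$ that cover $\{t:f(t,Y)\le0\}$ and on which $f(t,Y)<\varepsilon$.

The function $f$ is nondecreasing in each $|y_j|$. So $f<\varepsilon$ on each box
$$B=I\times[-Y_1,Y_1]\times[-Y_2,Y_2].$$
Conversely, every point with $f\le-\varepsilon$ lies in the concentric double of one of these boxes. To see this, choose $Y_j\le|y_j|\le2Y_j$, or $Y_j=2^{-T'}$ if $|y_j|$ is smaller than that. Then $f(t,Y)\le0$.

Apply flatness to each $B$. If it finds a lattice point, we are done. Otherwise the lattice points of the double of $B$ lie on $O(1)$ planes. Parametrise the lattice points of each plane by $\mathbb Z^2$, and intersect the plane with the domain. We are left with polynomially many planar gap problems, each satisfying $(*)$.

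### 4.3 The planar gap problem

We now have a rational convex polygon $\Pi$, the lattice $\mathbb Z^2$, and a real function $F(x,y)$ satisfying $(*)$ on $\Pi$. The coefficients and the gradient of $F$ are bounded by $2^{\operatorname{poly}}$ on $\Pi$.

Choose a power of two $H=2^{\operatorname{poly}}$, larger than a suitable absolute constant, such that:

* $\Pi\subseteq[-H,H]^2$;
* every interior integer point with $F\le-\varepsilon$ lies on a vertical segment of length $1/H$, inside the interior of $\Pi$, on which $F\le-\varepsilon/2$.

By $(*)$, Taylor expansion gives a rational polynomial $P$, of polynomial degree and bit length, with
$$|P-F|,\ |P_y-F_y|\le\varepsilon/H^2\quad\text{on }\Pi .$$
On any rational segment we can minimise $P$ over the integer points in polynomial time, by isolating the roots of its derivative. So we can afford to search polynomially many lines. We begin with the edges of $\Pi$.

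**Bands.** Apply cylindrical decomposition to $\{P<0\}\cap\operatorname{int}\Pi$. Apart from polynomially many vertical lines, this set is a union of polynomially many *bands*
$$\{(x,y):x\in I,\ y\text{ strictly between }g(x)\text{ and }h(x)\}.$$
Each of $g,h$ is analytic on $I$, and is either an edge of $\Pi$ or a branch of $P=0$. If one of them is an edge, call that one $g$. Put $w=|h-g|$.

Subdivide the intervals so that, throughout each piece, a single alternative holds in each of the following three lists. Here $W\ge1/H$ and $\kappa$ denote powers of two.

1. $w<1/H$; or $W\le w<2W$.
2. The fibre over $x$ contains a point with $P\le-\varepsilon/2$; or it does not.
3. $|g''|<H^{-4}$; or $\kappa\le|g''|<2\kappa$ with $H^{-4}\le\kappa<H^2$; or $|g''|\ge H^2$.

These are polynomially many first-order conditions, each with a bounded number of variables. So the subdivision takes polynomial time.

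Discard the pieces with $w<1/H$, and those whose fibres contain no point with $P\le-\varepsilon/2$. They contain no integer point with $F\le-\varepsilon$. Search the vertical lines at integer subdivision points directly, and likewise the pieces whose interval contains at most one integer. Shrink every other interval to its largest closed subinterval $I$ with integer endpoints.

Now $1\le|I|\le2H$. Since $|g|\le H$, the alternative $|g''|\ge H^2$ cannot occur.

**Claim.** On each remaining band, $|I|^2\max_I|g''|=O(W)$, with an absolute implied constant.

*Proof.* This is immediate if $|g''|<H^{-4}$. Otherwise $\kappa\le|g''|<2\kappa$. Then $g$ is not an edge, so $P$ vanishes on both boundary curves. Put $\sigma=W/(\kappa|I|^2)$. We must bound $\sigma$ from below, and may assume $\sigma\le1/4$.

Let $\ell$ be the chord of $g$ over $I$, and substitute
$$x=\min I+|I|X,\qquad y=\ell(x)+\kappa|I|^2Y .$$
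The curve $g$ becomes a function $\gamma$ as in Lemma 8, with $|\gamma|\le1/4$ and $|\gamma(1/2)|\ge1/8$. The latter bound implies $\kappa|I|^2\le16H$. The band now lies in $Q$ and has vertical thickness less than $2\sigma$.

The points $(0,0)$, $(1,0)$ and $(1/2,\gamma(1/2))$ correspond to points of $\Pi$. By $(*)$, the coefficients of $X$ and $Y$ in the exponents therefore have modulus at most $8$ and $96$ respectively. The band contains a point with $P\le-\varepsilon/2$, so $M=\max_Q|F|\ge\varepsilon/4$. Thus $G=F/M$ belongs to $\mathcal G$.

On the graph of $\gamma$ we have $|G|\le4/H^2$. By Rolle's theorem, each fibre of the band contains a zero of $P_y$. At that point $|G_Y|\le64/H$. Since $G_{YY}$ is uniformly bounded,
$$|G|+|G_Y|=O(\sigma+1/H)$$
on the whole graph. As $H$ exceeds a suitable constant, Lemma 8 bounds $\sigma$ from below. ∎

**Searching a band.** By the Claim, we can cut $I$ into $O(1)$ equal parts, on each of which a rational affine function $\ell$ satisfies $|g-\ell|\le W/8$. Assume $g<h$; the other case is symmetric. Over such a part, the parallelogram
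$$\ell+W/4\le y\le\ell+3W/4$$
lies inside the band, and the band lies inside its concentric sevenfold dilate.

Apply flatness to the parallelogram. Either we find an integer point with $P<0$, and hence $F<\varepsilon$, or we are left with $O(1)$ lines to search.

If no point with $P<0$ is found in any parallelogram or on any line, then all integer points of $\Pi$ have $F>-\varepsilon$. This solves the gap problem, and proves Proposition 7 and Theorem 1(b). ∎

## 5. Order six: proofs of Theorem 1(c) and Theorem 2

QC can be expressed as the minimisation of $(p^2-a-bz)^2$ over integer points, as in [DHKW]. We imitate this quartic with a recurrence of order six.

### 5.1 A curved valley

Define
$$R(t)=\cosh(\sqrt{13}\,t)-\frac3{\sqrt{13}}\sinh(\sqrt{13}\,t),$$
$$Z(t)=e^{-t}\Big(\cosh(\sqrt7\,t)+\frac{-2+i}{\sqrt7}\sinh(\sqrt7\,t)\Big).$$
For $t\ge0$ we have $R(t)\ge e^{\sqrt{13}\,t}/12$. The equations $R''=13R$ and $Z''=-2Z'+6Z$ give the following derivatives at $0$.

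| derivative | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $R$ | $1$ | $-3$ | $13$ | $-39$ | $169$ | $-507$ |
| $Z$ | $1$ | $-3+i$ | $12-2i$ | $-42+10i$ | $156-32i$ | $-564+124i$ |
| $R^2$ | $1$ | $-6$ | $44$ | $-312$ | $2288$ | $-16224$ |
| $Z\bar Z$ | $1$ | $-6$ | $44$ | $-312$ | $2288$ | $-16608$ |

Hence $R^2-|Z|^2=\frac{16}5t^5+O(t^6)$. This function is a real combination of six real exponentials, with exponents $0$, $\pm2\sqrt{13}$, $-2$ and $-2\pm2\sqrt7$. By Rolle's theorem it has at most five real zeros, counted with multiplicity. All five are at $0$, so the function is positive for $t>0$.

Put $D=1-|Z|/R$ and $\psi=\arg Z$. Then $0<D\le1$ for $t>0$, and $D\to1$ as $t\to\infty$. Since $(\log Z)'(0)=-3+i$ and $(\log Z)''(0)=4+4i$, we have
$$D(t)=\tfrac85t^5+O(t^6),\qquad \psi(t)=t+2t^2+O(t^3).\tag2$$
In particular, for every sufficiently small $t_1>0$,
$$D(t)\ge D(t_1)\quad\text{for all }t\ge t_1.\tag3$$

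### 5.2 The reduction

Let $(a,b,m)$ be an instance of QC, and let $C_0$ be a sufficiently large absolute integer constant. Put
$$A=b+m,\quad N=(C_0A)^{12},\quad \omega=\frac{\pi}{bN},\quad \tau=\frac{\sqrt\omega}{N},\quad \varepsilon=\tfrac85\,\omega^{5/2}(m+\tfrac12)^5 .$$
Increasing $C_0$ makes $\sqrt\omega A^6$ as small as we wish. The implied constants below do not depend on $C_0$. Define
$$u_k=(1-\varepsilon)R(k\tau)-\operatorname{Re}\big(e^{-iy_k}Z(k\tau)\big),\qquad y_k=\frac{2\pi k}N+k\tau+2\omega a .$$
This sequence has the six roots $e^{\pm\sqrt{13}\,\tau}$ and $e^{(-1\pm\sqrt7)\tau\pm i(2\pi/N+\tau)}$.

**Lemma 9.** If the QC instance is solvable, then $u_k/R(k\tau)\le-\omega^{5/2}$ for some $k$. Otherwise $u_k/R(k\tau)\ge\omega^{5/2}$ for all $k$.

*Proof.* Write $k=Np+z$ with integers $p\ge0$ and $|z|\le N/2$. Put $\xi=k/N$ and $t=k\tau=\sqrt\omega\,\xi$. Then
$$\frac{u_k}{R(t)}=D(t)-\varepsilon+(1-D(t))(1-\cos\Delta),\qquad \Delta=y_k-\psi(t)-2\pi p.\tag4$$
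For $\xi\le m+1$, equation (2) and the identity $2\pi/N=2\omega b$ give
$$\Delta=2\omega(bz+a-\xi^2)+O(\omega^{3/2}A^3).\tag5$$

*Solvable case.* Let $p$ be a solution and take $z=(p^2-a)/b$, so that $0\le z\le A^2$. Then $\xi\le m+\frac14$ and $\xi^2=p^2+O(A^3/N)$. Since $1/N\le\sqrt\omega$, equation (5) gives $\Delta=O(\omega^{3/2}A^3)$. So (4) is at most
$$\tfrac85\,\omega^{5/2}\big((m+\tfrac14)^5-(m+\tfrac12)^5\big)+O(\omega^3A^6)\le-\omega^{5/2}.$$

*Unsolvable case.* If $\xi\ge m+\frac34$, then (2) and (3) show that (4) is at least
$$\tfrac85\,\omega^{5/2}\big((m+\tfrac34)^5-(m+\tfrac12)^5\big)-O(\omega^3A^6)\ge\omega^{5/2}.$$

Let $\xi<m+\frac34$. We claim that $|bz+a-\xi^2|\ge\frac12$. If not, then $z=O(A^2)$, and so $|\xi-p|<\frac14$ and $|\xi^2-p^2|<\frac12$. This forces $p\le m$ and $bz+a=p^2$, contrary to unsolvability.

We also have $|2\omega bz|\le\pi$. So (5) gives $\omega/2\le|\Delta|\le3\pi/2$, and hence $1-\cos\Delta\ge\omega^2/10$. In this range $D(t)\le\frac12$. Thus (4) is at least $\omega^2/20-\varepsilon\ge\omega^{5/2}$. ∎

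Fix $n\ge6$ and adjoin $n-6$ zero roots. We obtain an instance $x$ of order $n$, which can be approximated to any precision in polynomial time. It is $\tau$-dominant, with dominant root $e^{\sqrt{13}\,\tau}>0$. If QC is solvable, its normalised sequence has a term at most $-\omega^{5/2}/12$. Otherwise all its normalised terms are at least $\omega^{5/2}/12$.

Choose a large $K$, of polynomial bit length, with $2K^{-1/2}\le\tau$ and $4/K<\omega^{5/2}/12$. Put $\sigma=K^{-Cn^2}$. By Lemma 4, every instance within $\sigma$ of $x$ has a positive dominant root, and a normalised sequence uniformly within $4/K$ of that of $x$. So this whole ball lies in Pos if QC is unsolvable, and outside Pos if QC is solvable.

Compute a rational instance $y$ within $\sigma/2$ of $x$. Its distance from $\partial\mathrm{Pos}$ is at least $\sigma/2=2^{-\operatorname{poly}}$. A polynomial-time maximal partial algorithm run on $y$ therefore decides QC in polynomial time, so P = NP. The converse follows from part (a). This proves Theorem 1(c).

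For Theorem 2, take $n=6$. The discriminant of $\chi$ is a nonzero polynomial of degree $5$ in $c_6$. By trying seven nearby values of $c_6$, we can choose $y$ simple and with $c_6\ne0$. Let $d$ be a common denominator of the entries of $y$, and multiply the $k$th term of its sequence by $d^{k+1}$. The result is a simple integer recurrence of order 6, with a unique dominant root and the same signs. It is nonnegative exactly when QC is unsolvable. ∎

## 6. The Skolem Problem on boxes: proof of Theorem 1(d)

If P = NP, apply part (a). For the converse, fix $n\ge3$ and take an instance $(a,b,m)$ of QC. Let $a'$ be the largest integer at most $m^2$ that is congruent to $a$ modulo $b$. We may assume $a'\ge0$, since otherwise the instance is unsolvable. It is then solvable exactly when
$$p^2+bz=a'$$
has an integer solution with $z\ge0$.

Put $A=b+m$, $h=C_1A^2$, $M=4h-1$ and $\omega=2\pi^2/M^2$. Here $C_1$ is a sufficiently large integer depending only on $n$. Define
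$$u_k=1-\exp\big(\omega(a'-bk/M)\big)\cos(2\pi hk/M).$$
Given $k\ge0$, choose $p\equiv hk\pmod M$ with $|p|<M/2$. Since $4h\equiv1\pmod M$, we have $k=Mz+4p$ for an integer $z$. There are three cases.

* If $bk/M\ge a'+1$, then $u_k\ge1-e^{-\omega}\ge\omega/2$.
* If $|p|>2A$, then $\cos(2\pi p/M)\le\exp(-8p^2/M^2)\le\exp(-\omega(a'+1))$. Again $u_k\ge\omega/2$.
* Otherwise $4|p|<M$, so $z\ge0$. Taylor expansion gives
$$u_k=\omega\big(p^2+bz-a'+O(A^2/M)\big).$$

If QC is unsolvable, it follows that $|u_k|\ge\omega/2$ for all $k$. If $(p,z)$ is a solution with $p\ge0$, then $k=Mz+4p$ falls under the third case, and $|u_k|=O(\omega/C_1)$.

The roots of $u$ are $1$ and $e^{-\omega b/M\pm2\pi ih/M}$. Adjoin $n-3$ zero roots to obtain an instance $(c,u)$ of order $n$. The three nonzero roots lie in the closed unit disc and are close to $1$, $i$ and $-i$, so their Vandermonde matrix has a bounded inverse. Hence changing the initial values by at most $r$ changes every term by at most $C_2r$, where $C_2$ is independent of $C_1$ and of the QC instance. Take $r=\omega/(8C_2)$.

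*Solvable case.* For sufficiently large $C_1$, some term satisfies $|u_k|\le r$. Subtracting this constant from the sequence gives an instance $(c,u')\in\mathrm{Zero}$ with $\|u'-u\|\le r$.

*Unsolvable case.* Every $(c,u')$ with $\|u'-u\|\le2r$ has all terms of modulus at least $\omega/4$. It is also $\omega/(2M)$-dominant, with dominant root $1$. By Lemma 4, its distance from Zero is at least some $\sigma=2^{-\operatorname{poly}}$, which we can compute from $(a,b,m)$.

Now compute a rational box $X$ with
$$\{c\}\times\{u':\|u'-u\|\le r\}\ \subseteq\ X\ \subseteq\ \{(c',u'):\|c'-c\|\le\sigma/2,\ \|u'-u\|\le2r\}.$$
If QC is solvable, then $X$ meets Zero. Otherwise $\operatorname{dist}(X,\mathrm{Zero})\ge\sigma/2$. A polynomial-time algorithm for boxes never halts in the first case, and halts within a known polynomial bound in the second. Running it for that many steps decides QC, so P = NP. ∎
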